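# Monotonicity Formulas for a Class of Second-Order Parabolic Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-sided counterpart of a conservation law, namely an integral that is monotone along a parabolic flow of hypersurfaces. Densities may be arbitrary polynomials in the curvature and its derivatives, with coefficients depending on position, time and normal. For every quasilinear flow of hypersurfaces of dimension at least two, such an integral is shown to be of first order, up to a topological term. It follows that Huisken's Gaussian area is the only scale-invariant monotone integral of this kind for mean curvature flow. As a corollary, mean curvature flow is, up to linear changes of coordinates, the only homogeneous quasilinear flow with a formula of Huisken type.

## 1 Introduction

The $\mathcal C$-spectral sequence of Vinogradov [15] made it possible to find all the conservation laws of a differential equation, with no prior bound on their order. Bryant and Griffiths [3] carried this out for scalar parabolic equations in two variables. They showed that conservation laws depend on at most second derivatives, and that an equation which has one is of Monge–Ampère type. For evolutionary equations, Clelland [4] proved the same in three variables and McMillan [12] in any number.

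The integrals that govern parabolic flows are, however, usually monotone rather than conserved. The basic example is Huisken's theorem [7] that the Gaussian area

$$
\mathcal H(M,t)=(-4\pi t)^{-n/2}\int_M e^{|x|^2/4t}\,dA,\qquad t<0,
$$

is nonincreasing along mean curvature flow. Other weights were found or studied by Hamilton [6], Ecker [5], Magni and Mantegazza [11] and Zhu [18], and Ilmanen's lectures [8] invite the reader to look for more. None of these densities involves the curvature. By contrast, for many diffusion equations there are monotone integrals containing derivatives of the solution, and they can be constructed systematically [10]. It is natural to ask whether mean curvature flow has undiscovered monotone integrals of higher order, which might control its curvature.

In this paper we show that it has none with polynomial density, and that the same holds for every quasilinear parabolic flow of hypersurfaces. We know of no earlier classification of monotone integrals of unrestricted order for these flows.

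The method used for conservation laws does not carry over. There, the leading symbol of the conserved quantity satisfies an equation that forces it to vanish. For a monotone quantity the equation becomes an inequality, which has many solutions: every $\int|D^ju|^2$ decreases under the heat equation. The obstruction has to come from the nonlinear geometry of the flow.

We find it by driving a translating front around a slow cycle with a small force. Monotonicity implies that the force does nonnegative work over the cycle, while a comparison of two weight filtrations shows that the work can be made negative. Three classical ideas enter: Morrey's blow-up argument for quasiconvexity [13], the cycle inequality for dissipative systems [17], and slow modulation of travelling waves [16].

Section 2 gives definitions and recalls some facts from the calculus of variations. Section 3 proves the cycle inequality, Section 4 introduces the second weight filtration, and Section 5 constructs the fronts. These are combined in Section 6 to prove the following order bound.

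**Theorem 1.1.** *Let $n\ge2$. For any quasilinear parabolic flow of hypersurfaces in $\mathbb R^{n+1}$, a polynomial functional that is monotone on embedded spheres has the form*

$$
I(M,t)=\int_M\gamma(x,t,\nu)\,dA+\theta(t)\deg\nu ,
$$

*where $\deg\nu$ is the degree of the Gauss map.*

Section 7 treats mean curvature flow. For $n\geq3$, every polynomial functional that is monotone on all closed embedded hypersurfaces turns out to be a weighted area plus a weighted volume and a topological constant (Theorem 7.1). This fails for $n=2$. In the scale-invariant case there is a complete answer, with no assumption of symmetry or decay.

**Theorem 1.2.** *Let $n\ge2$. Let $I$ be a polynomial functional, defined for $t<0$, with $I(\lambda M,\lambda^2t)=I(M,t)$ for all $\lambda>0$. If $I$ is nonincreasing along the mean curvature flow of every closed immersed hypersurface, then*

$$
I=C\,\mathcal H+\theta\deg\nu
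$$

*for constants $C\ge0$ and $\theta$.*

Finally, Section 8 shows that a formula like Huisken's determines the flow. This is a parabolic analogue, in all orders, of Allard's characterization of the area integrand [1].

**Theorem 1.3.** *Let $n\ge2$. Suppose that the flow with velocity $-a(\nu)\cdot A$ has a scale-invariant monotone polynomial functional, not purely topological, for which all local self-shrinkers are critical. Then, in suitable linear coordinates, the flow is mean curvature flow.*

These results do not address non-polynomial densities, higher codimension, or monotonicity restricted to special classes such as convex hypersurfaces.

## 2 Background

Hypersurfaces are smooth and carry a unit normal $\nu$, which is outward for closed embedded ones. We put $A=d\nu$ and $H=\operatorname{tr}A$, so that spheres have $H>0$. A dot denotes the contraction of symmetric forms on $\nu^\perp$.

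**Definition 2.1.** A *quasilinear parabolic flow* is the motion of hypersurfaces in $\mathbb R^{n+1}$ with normal velocity

$$
\mathcal V=-a(x,t,\nu)\cdot A+a_0(x,t,\nu).
$$

Here $a$ and $a_0$ are smooth for all $\nu\in S^n$, and $a$ is a positive definite symmetric form on $\nu^\perp$.

On graphs this is a scalar evolutionary parabolic equation. The class includes anisotropic mean curvature flows with mobility and forcing. It also includes mean curvature flow in any Riemannian metric, written in coordinates.

**Definition 2.2.** A *polynomial density* $L$ is a polynomial in finitely many of $A,\nabla A,\nabla^2A,\dots$, with coefficients smooth in $(x,t,\nu)$. The tensor $\nabla^jA$ has *weight* $j+1$. The integral $I(M,t)=\int_ML\,dA$ is a *polynomial functional*.

On a graph of $u$, a polynomial density is a polynomial in the derivatives of $u$ of order at least two, and a derivative of order $j$ has weight $j-1$.

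The *characteristic* of $I$ is its Euler–Lagrange expression $\psi=E(L)$. It is the polynomial density for which the first variation of $I$ at fixed $t$, with normal velocity $V$, is $\int\psi V\,dA$. We call $I$ *monotone* on a class of closed hypersurfaces if

$$
\int_M(\partial_tL+\psi\mathcal V)\,dA\le0 \tag{2.1}
$$

for all $M$ in the class and all $t$. By short-time existence, this holds whenever $I$ is nonincreasing along the flows starting in the class. No pointwise inequality is assumed.

We use three standard facts.

**(F1)** *The Helmholtz condition* [14]. In a graph chart, the linearization of $\psi$ is formally self-adjoint. Equivalently, $V\mapsto\int\psi V\,dA$ is a closed one-form on the space of immersions. In particular, $\psi$ has even order.

**(F2)** *The one-line theorem* [15]. A density with zero characteristic is, up to a divergence, the restriction of a closed $n$-form on the space of jets of hypersurfaces. That space is homotopy equivalent to $S^n$. Hence $\psi=0$ implies $I(M,t)=\theta(t)\deg\nu$.

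**(F3)** Extend a first-order density $\gamma(x,t,\nu)$ to a function $\gamma(x,t,p)$ homogeneous of degree one in $p$. Then

$$
E(\gamma)=D_p^2\gamma\cdot A+\sum_i\frac{\partial^2\gamma}{\partial x_i\partial p_i}.
$$

If $\psi$ has weight at most $m$, its part of weight $m$, with coefficients frozen at $(x_0,t_0)$, is the limit of $\lambda^m\psi$ on $x_0+\lambda M$ as $\lambda\to0$. This part therefore also satisfies (F1).

**Lemma 2.3.** *If $n\ge2$ and $\psi$ has weight at most one, then $I=\int\gamma(x,t,\nu)\,dA+\theta(t)\deg\nu$ for smooth functions $\gamma$ and $\theta$.*

*Proof.* Write the weight-one part of $\psi$ as $b(x,t,\nu)\cdot A$. Frozen at a point, it has the form $-b^{ij}(Du)u_{ij}$ in a graph chart, and (F1) says that $\partial b^{ij}/\partial u_k$ is totally symmetric. So on each open hemisphere $b=D_p^2\gamma$, with $\gamma$ unique up to a linear function of $p$.

Since $S^n$ is simply connected, these functions can be patched together. Normalize $\gamma$ to be orthogonal to the linear functions on $S^n$. It is then smooth in $(x,t)$, because $(\Delta_{S^n}+n)\gamma=\operatorname{tr}b$.

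The difference $\psi-E(\gamma)$ has order at most one, so by (F1) it is a function of $(x,t)$. Write it as $\operatorname{div}X$, add $\langle X,p\rangle$ to $\gamma$, and apply (F2). ∎

**Lemma 2.4.** *Let $n\ge2$ and let $a(\nu)$ be positive definite. The functions $\zeta$ on $S^n$ for which $\zeta a$ has the form $D^2\gamma$ form a space of dimension at most one, whose nonzero elements vanish nowhere. If $a$ is the identity, they are the constants.*

*Proof.* A tensor $b=D^2\gamma$ satisfies the Codazzi equation $\nabla_kb_{ij}=\nabla_ib_{kj}$ on $S^n$. Substitute $b=\zeta a$ and contract with the inverse of $a$. This gives $(n-1)\,d\zeta=\zeta\vartheta$, where the one-form $\vartheta$ depends only on $a$ and vanishes for the identity. Along any curve this is a linear ordinary differential equation. ∎

## 3 The cycle inequality

In Sections 3–5, $I$ is monotone on embedded spheres and its characteristic has weight exactly $m\ge2$. This will lead to a contradiction.

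Choose $(x_0,t_0)$ at which the part of weight $m$ is not identically zero, and translate so that $x_0=0$. Let $\psi_0$ be that part, frozen at $(0,t_0)$, and put

$$
\mathcal V_0=-a(0,t_0,\nu)\cdot A .
$$

Both $\psi_0$ and $\mathcal V_0$ are invariant under translations.

Let $\Pi$ be a hyperplane through the origin and $\Lambda\subset\Pi$ a lattice of rank $n$. A *periodic sheet* is a hypersurface $\Phi_1(\Pi)$, where $\Phi_\tau$ is an ambient isotopy that starts at the identity, commutes with $\Lambda$, and is supported in a slab around $\Pi$.

**Lemma 3.1.** *Every periodic sheet $\Sigma$ satisfies $\int_{\Sigma/\Lambda}\psi_0\mathcal V_0\,dA\le0$.*

*Proof.* Take an embedded sphere that meets the ball $B_{2r}$ exactly in $\Pi\cap B_{2r}$, with the same normal. Let $\chi:\Pi\to[0,1]$ be smooth and supported in $B_r$. Define $M^\lambda_\tau$ by replacing the flat disc with its image under

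$$
x\mapsto\lambda\,\Phi_{\tau\chi(x)}(x/\lambda),\qquad 0\le\tau\le1.
$$

This map moves points by $O(\lambda)$. At scale $\lambda$ it is smoothly close to one of the embeddings $\Phi_\sigma|_\Pi$. So for small $\lambda$ the $M_\tau^\lambda$ are embedded spheres of bounded area, with $|\nabla^jA|=O(\lambda^{-1-j})$ and $\tau$-velocity $O(\lambda)$.

The characteristic of $\partial_tL$ is $\partial_t\psi$, which has weight at most $m$. Integrating its first variation in $\tau$ gives

$$
\int_{M_1^\lambda}\partial_tL\,dA=O(\lambda^{1-m}).
$$

Apply (2.1) to $M^\lambda_1$, multiply by $\lambda^{m+1}$, and let $\lambda\to0$. The result is

$$
\int_{\Pi\cap B_r} h(x,\chi(x))\,dx\le0 .
$$

Here $h(x,\sigma)$ is the integral over $\Phi_\sigma(\Pi)/\Lambda$ of the part of $\psi\mathcal V$ of weight $m+1$, frozen at $(x,t_0)$, divided by the covolume of $\Lambda$. The function $h$ is continuous. Let $\chi$ increase to the indicator function of $B_r$, and then let $r\to0$. This gives $h(0,1)\le0$. ∎

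**Lemma 3.2 (cycle inequality).** *Let $\Sigma_t$ be a loop of periodic sheets that is contractible through $\Lambda$-periodic immersions. Let $e$ be a constant vector, and let $V$ be the normal velocity of $\Sigma_t+te$. Then*

$$
\oint\!\int_{\Sigma_t/\Lambda}\psi_0\,(V-\mathcal V_0)\,dA\,dt\ge0 .
$$

*Proof.* By (F1), the one-form $\omega(V)=\int_{\Sigma/\Lambda}\psi_0V\,dA$ on periodic immersions is closed. Its integral around the loop $\Sigma_t$ is therefore zero.

Since $\omega$ is also translation invariant, the function $\Sigma\mapsto\omega(\langle e,\nu\rangle)$ is locally constant. It vanishes at $\Pi$, where $\psi_0=0$, and hence on every periodic sheet. Thus $\oint\int\psi_0V=0$, and Lemma 3.1 completes the proof. ∎

## 4 The slow weight filtration

Choose Euclidean coordinates $(x_1,y,z)$, with $y\in\mathbb R^{n-1}$, such that $\psi_0$ is not identically zero on graphs $z=u(x_1,y)$ with upward normal. Its order in this chart is an even number $2k\ge2$. After a rotation of the horizontal coordinates, $\psi_0$ depends on $\partial_1^{2k}u$.

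The flow with velocity $\mathcal V_0$ reads

$$
u_t=\mathcal G:=g^{ij}(Du)\,u_{ij},
$$

with $g$ positive definite. Let $\hat\partial$ be time differentiation along this flow. It is the derivation on functions of spatial jets that commutes with total derivatives and satisfies $\hat\partial u=\mathcal G$. Define

$$
q_{j,\varepsilon,\beta}=\partial_y^\beta\,\partial_1^\varepsilon\,\hat\partial^{\,j}u,\qquad j\ge0,\quad\varepsilon\in\{0,1\}.
$$

This function has order $2j+\varepsilon+|\beta|$, and its weight is one less than its order. Its symbol is $\xi_y^\beta\,\xi_1^\varepsilon\,g(\xi,\xi)^j$.

Since $g^{11}>0$, these symbols form a basis of the polynomials in $\xi$. So, by induction on the order, $Du$ and the $q$ of order at least two are coordinates on the jets of $Du$. In these coordinates $\psi_0$ is a polynomial of weight $m$ in the $q$ of orders $2,\dots,2k$, with coefficients smooth in $Du$. Among these $q$, only $q_{k,0,0}$ contains $\partial_1^{2k}u$. Hence $\psi_0$ involves $q_{k,0,0}$.

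Define the *slow weight* by

$$
\operatorname{sw}(q_{j,\varepsilon,\beta})=j+\varepsilon+|\beta|-1,
$$

and extend it additively to monomials. It is the weight minus the number of time derivatives. Let $\mu\geq 0$ be the least slow weight of a monomial in $\psi_0$, and let $\psi_*$ be the sum of the terms of slow weight $\mu$.

Some monomial contains $q_{k,0,0}$, so

$$
k+\mu\le m. \tag{4.1}
$$

Moreover, $2j+\varepsilon\le2k$ implies $j+\varepsilon\le k$. Every coordinate occurring in $\psi_0$ therefore satisfies

$$
\operatorname{sw}(q_{j,\varepsilon,\beta})<k+|\beta|. \tag{4.2}
$$

Since $\psi_*$ is a nonzero polynomial in the $q$, there is a jet at which $\psi_*\ne0$ and $c:=q_{1,0,0}>0$. Fix such a *marked jet*, and write $Du=(v,p)\in\mathbb R\times\mathbb R^{n-1}$ there.

## 5 Slowly modulated fronts

The graph $z=ct+p\cdot y+w(x_1)$ moves with velocity $\mathcal V_0$ if

$$
g^{11}(w',p)\,w''=c,\qquad w(0)=0,\qquad w'(0)=v.
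$$

For mean curvature flow this is the grim reaper. In general, $Z=w(x_1)$ is a strictly convex curve. Its slope is unbounded at both ends, since $w''$ stays between positive constants while the slope is bounded.

Near either end, write the curve as $x_1=f(Z)$. The equation becomes

$$
-cf'=\alpha_\pm(f',p)\,f''.
$$

The functions $\alpha_\pm$ are smooth and positive even at $f'=0$, because $a$ is positive definite in every direction. So the curve converges exponentially to vertical lines $x_1=x_\pm$ as $Z\to+\infty$. The convergence also holds for all derivatives in $Z$ and in the parameters $(c,v,p)$.

Choose tubular coordinates $\Gamma(s,\varphi)$, with $s\in\mathbb R$ and $|\varphi|\le2r_0$, around this curve in the $(x_1,Z)$-plane, such that

$$
\Gamma(s,\varphi)=\begin{cases}(s,\;w(s)+\varphi),&|s|\le s_0,\\ (x_\pm\mp\varphi,\;|s|),&\pm s\ge s_1.\end{cases}
$$

Taking $s_1$ large, we may assume that the curves with parameters near $(c,v,p)$ are all graphs over $s$ with $|\varphi|<r_0$.

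We now let the parameters vary with the slow variables $Y=\delta y$ and $T=\delta t$. Choose smooth functions

$$
U=cT+p\cdot Y+\widetilde U(Y,T),\qquad W(Y,T),
$$

where $\widetilde U$ and $W$ have period one in each variable, $\widetilde U(0)=0$, $D\widetilde U(0)=0$ and $W(0)=v$. We require that

$$
\partial_Y^\beta\partial_T^jU(0)=q_{j,0,\beta},\qquad \partial_Y^\beta\partial_T^jW(0)=q_{j,1,\beta} \tag{5.1}
$$

for all coordinates of the marked jet of orders $2,\dots,2k$. By cutting off Taylor polynomials close to the origin, we can keep $(U_T,W,U_Y)$ uniformly as close to $(c,v,p)$ as we wish.

A function $\varphi(s,Y,T)$ defines a moving hypersurface, parametrized by $(s,y)$:

$$
(x_1,z)=\Gamma\big(s,\varphi(s,\delta y,\delta t)\big)+\big(0,\;\delta^{-1}U(\delta y,\delta t)\big). \tag{5.2}
$$

Define its *defect* $\mathcal E(\varphi)$ by

$$
(V-\mathcal V_0)\,dA=\mathcal E(\varphi)\,ds\,dy .
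$$

The term $U/\delta$ enters only through its derivatives in $y$ and $t$, so $\mathcal E$ is smooth in $\delta$ at $\delta=0$. At $\delta=0$ it is an ordinary differential operator in $s$, and the coefficient of $\varphi_{ss}$ is nowhere zero.

For $|s|\le s_0$, the hypersurface is the graph of $u=U/\delta+w+\varphi$, and $\mathcal E=u_t-\mathcal G$. For $|s|\ge s_1$, put $Z=|s|$ and

$$
D_t=\delta\partial_T-U_T\partial_Z,\qquad D_y=\delta\partial_Y-U_Y\partial_Z,\qquad D_z=\partial_Z .
$$

Then

$$
\mathcal E=D_t\varphi-h_\pm^{ab}(D\varphi)\,D_aD_b\varphi, \tag{5.3}
$$

where $a,b$ range over the variables $(y,z)$ and $h_\pm$ is positive definite.

Below, functions of $(s,Y,T)$ are smooth and periodic in $(Y,T)$. Call one *negligible* if each of its derivatives decays exponentially as $|s|\to\infty$. Let $\mathcal P_j$ be the space of functions that, at each end, are the sum of a negligible function and a polynomial in $Z$ of degree at most $j$ with coefficients depending on $(Y,T)$. For $j<0$, $\mathcal P_j$ consists of the negligible functions.

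**Lemma 5.1.** *Let $F(s,Y,T)$ be supported in $|s|<s_0$. There is a formal series $\varphi=\sum_{j\ge0}\delta^j\varphi_j$, with $\varphi_j\in\mathcal P_j$, such that*

$$
\mathcal E(\varphi)=\delta^kF,\qquad \varphi|_{s=0}=0,\qquad\varphi_s|_{s=0}=W-v .
$$

*The term $\varphi_0$ is independent of $F$ and satisfies $|\varphi_0|<r_0$.*

*Proof.* Let $\varphi_0(\cdot,Y,T)$ describe the translating curve with parameters $(U_T,W,U_Y)$. It lies in $\mathcal P_0$, and it solves the equation at order zero because $k\geq1$.

For $j\ge1$, the coefficient of $\delta^j$ is a nonsingular linear ordinary differential equation for $\varphi_j$, which we solve with zero initial data. It remains to bound the growth of $\varphi_j$, by induction on $j$.

Work on one end. Say that a series has *type* $l$ if its coefficient of $\delta^i$ lies in $\mathcal P_{i-l}$ for all $i$. Types add under products, each of $D_t,D_y,D_z$ raises type by one, and a smooth function of series of type one has type zero. By (5.3), $\mathcal E$ takes series of type zero to series of type one.

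Apply this to $\sum_{i<j}\delta^i\varphi_i$. The equation for $\varphi_j$ takes the form

$$
\partial_Z^2\varphi_j+B\,\partial_Z\varphi_j\in\mathcal P_{j-1},
$$

where $B\in\mathcal P_0$ has the positive limit $B_\infty=U_T/\alpha_\pm(0,U_Y)$.

Subtract from $\partial_Z\varphi_j$ the polynomial solution of the limiting first-order equation, which has degree at most $j-1$. The remainder solves a first-order equation with the same coefficient $B$ and negligible right side. Since $B_\infty>0$, it is negligible, as one sees by variation of constants, applied also to the differentiated equations. Hence $\varphi_j\in\mathcal P_j$. ∎

Set $N=2m+2$. Let $\chi$ be a cutoff function equal to one on $[-1,1]$ and supported in $[-2,2]$, and define

$$
\varphi^\delta=\chi(\delta s/\eta)\sum_{j=0}^N\delta^j\varphi_j .
$$

Since $\varphi_j=O((1+|s|)^j)$, we can fix $\eta>0$ so that $|\varphi^\delta|<2r_0$ for all small $\delta$. The hypersurface (5.2) defined by $\varphi^\delta$ is then embedded, and it is flat and vertical for $|s|\ge2\eta/\delta$.

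**Lemma 5.2.** *There is a smooth function $\Psi(s,Y,T)$ on $|s|\le s_0$, independent of $F$ and nonzero at the origin, such that*

$$
\int\psi_0\,\mathcal E(\varphi^\delta)\,ds\,dY\,dT=\delta^{k+\mu}\Big(\int\Psi F\,ds\,dY\,dT+O(\delta)\Big)+O(\delta^{m+1}).
$$

*The integrals are over all $s$ and one period cell in $(Y,T)$.*

*Proof.* We first show that $\psi_0\,(\mathcal E-\delta^kF)$ has integral $O(\delta^{m+1})$.

For $|s|\le\delta^{-1/2}$ the cutoff equals one and $\psi_0$ is bounded. In this range the $l$-th $\delta$-derivative of $\mathcal E(\sum_{j\le N}\delta^j\varphi_j)$ is $O((1+|s|)^l)$. By Taylor's theorem,

$$
\mathcal E-\delta^kF=O\big((\delta(1+|s|))^{N+1}\big)=O(\delta^{(N+1)/2}).
$$

This region contributes $O(\delta^{N/2})=O(\delta^{m+1})$.

For $\delta^{-1/2}\le|s|\le2\eta/\delta$, the function $\varphi^\delta$ is, up to an exponentially small error, a smooth function of $(\delta Z,Y,T,\delta)$ with bounded derivatives. Each of $D_t,D_y,D_z$ therefore produces a factor $\delta$, and (5.3) gives $\mathcal E=O(\delta)$. A monomial of weight $m$ contains at least $m+1$ differentiations, so $\psi_0=O(\delta^{m+1})$. This region has length $O(1/\delta)$ and also contributes $O(\delta^{m+1})$. Beyond it, $\psi_0=0$.

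It remains to evaluate $\psi_0$ for $|s|\le s_0$. Here "smooth" will mean smooth in $(x_1,Y,T,\delta)$, including at $\delta=0$. All spatial derivatives of $u$ of positive order are smooth, and $u_t-\mathcal G$ is $\delta^k$ times a smooth function. By induction on $j$, the same is true of $\partial_t^ju-\hat\partial^{\,j}u$. Each $y$-derivative gives a further factor $\delta$, so

$$
q_{j,\varepsilon,\beta}=\partial_y^\beta\partial_1^\varepsilon\partial_t^ju+O(\delta^{k+|\beta|}).
$$

By (4.2) and the formula $u=U/\delta+w+\varphi^\delta$, the coordinates occurring in $\psi_0$ satisfy

$$
\delta^{-\operatorname{sw}(q)}\,q_{j,\varepsilon,\beta}=O(\delta)+\begin{cases}\partial_Y^\beta\partial_T^jU,&\varepsilon=0,\\ \partial_Y^\beta\partial_T^j\partial_s(w+\varphi_0),&\varepsilon=1.\end{cases}
$$

Likewise $Du=(\partial_s(w+\varphi_0),U_Y)+O(\delta)$. These limits do not depend on $F$. By (5.1), at the origin they are the coordinates of the marked jet. Therefore $\psi_0=\delta^\mu(\Psi+O(\delta))$, where $\Psi$ is $\psi_*$ evaluated on the limits, and $\Psi(0)\ne0$. ∎

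## 6 Monotone functionals of parabolic flows

**Theorem 6.1.** *Let $n\ge1$. If a polynomial functional is monotone on embedded spheres for a quasilinear parabolic flow, then its characteristic has weight at most one.*

*Proof.* Suppose that the weight is $m\ge2$. Choose $F$ with $\int\Psi F<0$, and form the fronts of Section 5. We close them up into periodic sheets.

Put $Z_0=z-ct-p\cdot y$ and take $R\gg1/\delta$. The fronts lie in $Z_0>-R/4$. For $Z_0\ge R/4$ they consist of the two vertical half-planes $x_1=x_\pm$. Cut these arms at $Z_0=R$, and stack copies of the result with period $5R$ in $z$.

Join the left arm of each copy to the right arm of the copy below by the cylinder over an arc in the $(x_1,Z_0)$-plane. The arc leaves $(x_-,R)$ upward, turns over to the left, descends along $x_1=x_--R$, and passes beneath the front to reach $(x_+,-4R)$. It can be chosen with length $O(R)$ and with $j$-th derivative of curvature $O(R^{-1-j})$.

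The resulting hypersurfaces are embedded. They are periodic under the lattice in $\{x_1=0\}$ generated by $5Re_z$ and the vectors $(e_{y_i}+p_ie_z)/\delta$. In the frame moving with velocity $ce_z$, they form a loop of period $1/\delta$.

Replacing $(\widetilde U,\varphi^\delta)$ by $(\tau\widetilde U,\tau\varphi^\delta)$, for $0\le\tau\le1$, contracts this loop through embedded hypersurfaces. At $\tau=0$ we obtain the cylinder over an embedded periodic plane curve, which is periodically isotopic to a line. By isotopy extension, all these hypersurfaces are periodic sheets, and Lemma 3.2 applies with $e=ce_z$.

On the joining cylinders, $V-\mathcal V_0$ is bounded and $\psi_0=O(R^{-m})$. Multiplying the cycle inequality by $\delta^n$ and using Lemma 5.2 gives

$$
0\le\delta^{k+\mu}\Big(\int\Psi F+O(\delta)\Big)+O(\delta^{m+1})+O(R^{1-m}).
$$

Let $R\to\infty$, which removes the last term because $m\ge2$. By (4.1), what remains is negative for small $\delta$. This is a contradiction. ∎

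Theorem 1.1 follows from Theorem 6.1 and Lemma 2.3.

**Remark 6.2.** The proof uses only small spheres near $x_0$, so Theorem 6.1 holds in any ambient manifold. Parabolicity in every direction is essential, as the heat equation for graphs shows. Polynomiality cannot be dropped for $n=1$: under curve shortening flow, $f(\kappa)=\sqrt{1+\kappa^2}$ satisfies

$$
\frac{d}{dt}\int f\,ds=-\int\big(f''\kappa_s^2+\kappa^2/f\big)\,ds\le0 .
$$

## 7 Monotone functionals of mean curvature flow

In this section $\mathcal V=-H$ and $n\ge2$. The functions $\gamma$ and $\theta$ are those of Theorem 1.1.

**Theorem 7.1.** *Let $I$ be a polynomial functional that is monotone on closed embedded hypersurfaces. Suppose that $n\ge3$, or that $n=2$ and $\theta$ is constant. Then $\theta$ is constant, and*

$$
I(M,t)=\int_M\big(\rho(x,t)+\langle X(x,t),\nu\rangle\big)\,dA+\theta\deg\nu
$$

*for a function $\rho\ge0$ and a vector field $X$.*

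*Proof.* Fix $(x_0,t)$, let $b(\nu)=D_p^2\gamma(x_0,t,\nu)$, and put

$$
Q(M)=\int_MH\,(b\cdot A)\,dA .
$$

Applying (2.1) to $x_0+\lambda M$ gives

$$
\theta'(t)\deg\nu\le\lambda^{n-2}\big(Q(M)+O(\lambda)\big).
$$

The degree is the Euler characteristic of the enclosed region, so it takes both signs. For $n\ge3$, letting $\lambda\to0$ therefore gives $\theta'=0$. In both cases it follows that $Q\ge0$ on closed embedded hypersurfaces.

Let $E$ be a three-dimensional subspace. For a surface $\Sigma\subset E$, let $Q_E(\Sigma)$ be the integral over $\Sigma$ of the density $H(b\cdot A)$ of $\Sigma\times E^\perp$. We show that $Q_E\geq 0$ on three successive classes of surfaces.

*Closed embedded surfaces.* Only $n\ge3$ needs an argument. Let $f$ be a proper defining function for $\Sigma$, negative inside. Let $h$ be smooth, zero on $(-\infty,0]$, and unbounded with $h'>0$ on $(0,\infty)$. The closed hypersurface

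$$
\{(x',x'')\in E\times E^\perp:\ f(x')+h(|x''|-R)=0\}
$$

consists of $\Sigma\times B_R$ and a cap of bounded curvature and area $O(R^{n-3})$. Dividing its $Q$ by $R^{n-2}$ and letting $R\to\infty$ gives $Q_E(\Sigma)\ge0$.

*Boundaries of regions that agree with a slab outside a compact set.* Place $l^2$ translates of the nonflat part in a piece of the slab of diameter $O(l)$. Close the rim with bounded curvature and area $O(l)$. Then $l^2Q_E(\Sigma)+O(l)\ge0$, so $Q_E(\Sigma)\ge0$.

*Small compactly supported perturbations of a catenoid.* Give the catenoid the normal pointing toward its axis. Its ends can be flattened between radii $R$ and $2R$, with curvature $O(R^{-2})$ on an area $O(R^2)$. This changes $Q_E$ by $O(R^{-2})$ and produces a surface of the previous class. Let $R\to\infty$.

The catenoid itself has $Q_E=0$, so it is a local minimizer. Its first variation equation is

$$
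(\Delta+|A|^2)(b\cdot A)=0 .
$$

The Gauss map identifies the catenoid conformally with $S^2$ minus its poles, and turns this equation into $(\Delta_{S^2}+2)(b\cdot A)=0$. If $e_1,e_2$ are the principal directions and $\nu_3$ is the axial component of $\nu$, then

$$
b\cdot A=\pm(1-\nu_3^2)\big(b(e_1,e_1)-b(e_2,e_2)\big).
$$

This function is bounded, so it extends across the poles and is a linear function of $\nu$. It vanishes to second order at the poles, so it is zero.

Every orthonormal triple $(\nu,e_1,e_2)$ occurs on the waist of some such catenoid. Hence $b$ is a multiple $\rho$ of the identity. By Lemma 2.4, $\rho$ is independent of $\nu$, and $Q(S^n)\ge0$ gives $\rho\ge0$. Finally, $\gamma-\rho|p|$ has zero Hessian in $p$, so it is linear in $p$. ∎

**Example 7.2.** The restriction for $n=2$ is necessary. Let $\gamma(p)$ be any smooth convex integrand on $\mathbb R^3\setminus\{0\}$, homogeneous of degree one, and let $b=D^2\gamma$. In two dimensions,

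$$
H(b\cdot A)-(\operatorname{tr}b)\det A=\operatorname{tr}(bA^2).
$$

Consequently,

$$
\frac d{dt}\Big(\int_{M_t}\gamma(\nu)\,dA+t\,\deg\nu\int_{S^2}\operatorname{tr}b\Big)=-\int_{M_t}\operatorname{tr}(bA^2)\,dA\le0 .
$$

For $\gamma=|p|$ this is the Gauss–Bonnet estimate whose local form is due to Ilmanen [9].

*Proof of Theorem 1.2.* The number $\theta(t)$ is the limit of $I$ on small round spheres, so scale invariance makes it constant. Theorem 7.1 therefore applies.

Work at $t=-1$. Put

$$
G=e^{-|x|^2/4},\qquad \mathcal S=H-\tfrac12\langle x,\nu\rangle,\qquad\rho=fG,\qquad\operatorname{div}X=\sigma G .
$$

By (F3),

$$
\psi=G\,(f\mathcal S+P),\qquad P=\langle Df,\nu\rangle+\sigma .
$$

Since $I(M_t,t)=I(M_t/\sqrt{-t},-1)$, monotonicity says that

$$
\mathcal D(M):=\int_M\psi\,\mathcal S\,dA\ge0
$$

for every closed immersed hypersurface. We must show that $f$ is constant and $\sigma=0$.

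*Step 1: almost every rotational shrinker is recurrent.* Fix an axis through the origin. As in Angenent's work [2], rotational solutions of $\mathcal S=0$ correspond to geodesics of the metric

$$
r^{2(n-1)}e^{-(r^2+z^2)/2}\,(dr^2+dz^2)
$$

on the half-plane $r>0$. This metric has finite area. Since $n\ge2$, the compact sets $K_j=\{r\ge1/j,\ r^2+z^2\le j^2\}$ have boundary length tending to zero.

The unit vectors whose geodesics cross $\partial K_j$ within a fixed time have Liouville measure at most a constant times that length. So almost every geodesic is complete. By Poincaré's recurrence theorem, almost every geodesic is recurrent in the unit tangent bundle.

*Step 2: a differential equation for $P$.* Follow a recurrent geodesic to a sequence of ever closer returns. Close it up each time by interpolating along a final arc of fixed length. This gives closed immersed hypersurfaces $M_i$ on which $\mathcal S=0$, except on a piece that converges smoothly to a piece of the shrinker. Hence $\mathcal D(M_i)\to0$.

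All the $M_i$ contain the same initial piece of the shrinker. A compactly supported perturbation of that piece changes $\mathcal D(M_i)$ by an amount independent of $i$, and this amount must be nonnegative. So the first variation of $\mathcal D$ vanishes there.

The linearization of $\mathcal S$ is $-\mathcal L$, where

$$
\mathcal L=\Delta-\tfrac12\langle x,\nabla\,\cdot\,\rangle+|A|^2+\tfrac12
$$

is symmetric with respect to $G\,dA$. Therefore $\mathcal LP=0$ on the initial piece. By Step 1 and continuity, $\mathcal LP=0$ on every rotational shrinker whose axis passes through the origin.

*Step 3: solving the equation.* Write $\Delta_G=\Delta-\frac12\langle x,\nabla\,\cdot\,\rangle$. On a shrinker, $\Delta_G\nu=-|A|^2\nu$, and an ambient function $h$ satisfies

$$
\Delta_Gh=\operatorname{tr}_{\nu^\perp}D^2h-\tfrac12\langle x,Dh\rangle .
$$

It follows that

$$
\mathcal LP=\sigma|A|^2+2A\cdot D^2f+\mathcal R(x,\nu), \tag{7.1}
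$$

where $\mathcal R$ does not depend on $A$.

Fix $x$ and $\nu$ linearly independent. Let $e$ be the unit vector along the component of $x$ orthogonal to $\nu$. For $\kappa\ne0$, take the axis through $0$ and $x-\nu/\kappa$; it does not contain $x$. The rotational shrinker through $(x,\nu)$ with this axis has principal curvature $\kappa$ on $\{e,\nu\}^\perp$, and principal curvature $\frac12\langle x,\nu\rangle-(n-1)\kappa$ along $e$.

Thus (7.1) is a polynomial in $\kappa$ that vanishes identically. Its quadratic coefficient is $n(n-1)\sigma$, so $\sigma\equiv0$. Its linear coefficient then gives $\operatorname{tr}_{\nu^\perp}D^2f=nD^2f(e,e)$, that is,

$$
(n-1)\,D^2f(e,e)=\Delta_{\mathbb R^{n+1}}f-\operatorname{tr}_{\operatorname{span}(x,\nu)}D^2f .
$$

The right side is unchanged as $\nu$ rotates in a fixed plane containing $x$. So $D^2f$ is a multiple of the identity on every such plane, and hence on $\mathbb R^{n+1}$. It follows that

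$$
f=\alpha|x|^2+\langle\beta,x\rangle+C_0
$$

for constants $\alpha,\beta,C_0$.

For this $f$, the formulas for $\Delta_G$ give $\mathcal LP=2\alpha\langle x,\nu\rangle+\frac12\langle\beta,\nu\rangle$. Therefore $\alpha=0$ and $\beta=0$, and $\rho=C_0G$ with $C_0\ge0$. Since $\operatorname{div}X=0$, the term $\langle X,\nu\rangle$ integrates to zero on closed hypersurfaces. This proves the formula at $t=-1$, and scale invariance gives it for all $t<0$. ∎

## 8 Flows with a formula of Huisken type

Let $n\geq2$ and $\mathcal V=-a(\nu)\cdot A$. The self-shrinkers of this flow are the solutions of

$$
\mathcal S:=a(\nu)\cdot A-\tfrac12\langle x,\nu\rangle=0 .
$$

Say that a polynomial functional, defined for $t<0$, is *of Huisken type* if it has three properties:

1. It is invariant under parabolic dilations.
2. It is monotone on embedded spheres.
3. Its characteristic at $t=-1$ is not identically zero, and vanishes on every local self-shrinker.

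The following is the precise form of Theorem 1.3.

**Corollary 8.1.** *If a functional of Huisken type exists, then the flow is mean curvature flow for some Euclidean metric $\langle Bx,x\rangle$. The functional is a multiple of the Gaussian area for that metric, plus a multiple of $\deg\nu$.*

*Proof.* Work at $t=-1$. By Theorem 1.1 and (F3), $\psi$ is affine in $A$. Every 2-jet with $\mathcal S=0$ is realized by a local solution of this elliptic equation. So $\psi=\zeta(x,\nu)\mathcal S$ for some function $\zeta$, and $D_p^2\gamma=\zeta a$.

By Lemma 2.4, $\zeta=\rho(x)\zeta_0(\nu)$, where $\zeta_0>0$ and $\zeta_0a=D^2\gamma_0$ for some $\gamma_0(p)$. Hence $\gamma=\rho\gamma_0+\langle X,p\rangle$. The map $\xi(\nu)=D\gamma_0(\nu)$ parametrizes a closed strictly convex hypersurface $\mathcal W$ with outward normal $\nu$. Comparing the terms of weight zero in $\psi=\zeta\mathcal S$ gives

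$$
\langle D\rho,\xi(\nu)\rangle+\operatorname{div}X=-\tfrac12\rho\,\zeta_0(\nu)\langle x,\nu\rangle . \tag{8.1}
$$

The nonempty open set $\{\rho\ne0\}$ contains a basis of $\mathbb R^{n+1}$. So (8.1) implies

$$
\zeta_0(\nu)\,\nu=B\xi(\nu)-\beta
$$

for a constant matrix $B$ and a constant vector $\beta$. Substitute this into (8.1). Since $\mathcal W$ lies in no hyperplane,

$$
D\rho=-\tfrac12\rho\,B^{\mathsf T}x,\qquad\operatorname{div}X=\tfrac12\rho\,\langle\beta,x\rangle .
$$

The first equation shows that $B$ is symmetric. Moreover, $\langle B\,d\xi,d\xi\rangle=\zeta_0\langle d\nu,d\xi\rangle>0$, and every direction is tangent to $\mathcal W$ somewhere. So $B$ is positive definite.

The function $\frac12\langle B\xi,\xi\rangle-\langle\beta,\xi\rangle$ has normal gradient along $\mathcal W$, so it is constant there and $\mathcal W$ is an ellipsoid. Subtract a linear function from $\gamma_0$ and rescale it, adjusting $X$, $\rho$ and $\zeta_0$ accordingly. We may then assume that $\beta=0$ and $\mathcal W=\{\langle B\xi,\xi\rangle=1\}$.

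Now $\gamma_0(p)=\langle B^{-1}p,p\rangle^{1/2}$ and $\zeta_0\gamma_0=\langle B\xi,\xi\rangle=1$. Thus $a=\gamma_0D^2\gamma_0$, which defines mean curvature flow for the metric $\langle Bx,x\rangle$. The density $\gamma_0\,dA$ is a constant multiple of the area element of that metric. Finally, $\rho$ is a multiple of $e^{-\langle Bx,x\rangle/4}$ and $\operatorname{div}X=0$. Scale invariance extends the resulting formula to all $t<0$. ∎
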